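\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title[Mumford vanishing without the minimal model program]
{Mumford vanishing for threefolds without the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

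\begin{abstract}
Let $L$ be a nef Cartier divisor on a projective normal $\Q$-Gorenstein
threefold $X$ of characteristic $p>5$.
Kawakami and Tanaka proved that $H^1(X,-L)$ vanishes if $L$ is big and $K_X$ is not,
and also if $X$ is klt, $-K_X$ is nef, and $\nu(X,L)\geq 2$.
We deduce both theorems from an elementary rigidity lemma for morphisms from a curve.
The klt assumption turns out to be unnecessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Mumford's vanishing theorem \cite{Mum67} states that $H^1(X,-L)=0$ when $L$ is a
semi-ample Cartier divisor of numerical dimension at least two on a projective normal
variety $X$ of characteristic zero.
In characteristic $p>0$, some condition on $K_X$ is needed even if $L$ is ample.
For nef and big divisors on surfaces with $p>3$, it is enough that $K_X$ is not big
\cite[Theorem 3]{Muk13}.
For ample divisors in any dimension, it is enough that $-K_X$ is nef and $p>2\dim X+1$
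\cite[Theorem 1.9]{PW22}.

Kawakami and Tanaka \cite{KT26} recently obtained two such theorems for threefolds,
by means of the three-dimensional minimal model program (MMP).
The purpose of this article is to prove both of them by a dimension count on
spaces of morphisms from a curve.
The first one is \cite[Theorem A]{KT26}.

\begin{theoremA}[Theorem \ref{t big}]\label{intro big}
Let $L$ be a nef and big Cartier divisor on a projective normal threefold $X$,
defined over an arbitrary field of characteristic $p>5$.
If $K_X$ is $\Q$-Cartier and not big, then $H^1(X,-L)=0$.
\end{theoremA}

The second one is \cite[Theorem B]{KT26}, except that $X$ is assumed to be klt there.

\begin{theoremA}[Theorem \ref{t antinef}]\label{intro antinef}
Let $L$ be a nef Cartier divisor on a projective normal threefold $X$,
defined over an algebraically closed field of characteristic $p>5$.
If $-K_X$ is $\Q$-Cartier and nef and $\nu(X,L)\geq 2$, then $H^1(X,-L)=0$.
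\end{theoremA}

Much of \cite{KT26} is devoted to the pseudo-effectivity of $K_X+5L$.
Our dimension count gives the optimal constant $4$, as expected in
\cite[Remark 1.2]{KT26}.

\begin{theoremA}[Theorem \ref{t adjoint}]\label{intro adjoint}
Let $L$ be a nef and big Cartier divisor on a projective normal threefold $X$,
defined over an arbitrary field of characteristic $p>5$.
Then $K_X+tL$ is $\Q$-effective for every rational number $t>4$.
\end{theoremA}

\subsection{Overview of the proofs of Theorems \ref{intro big} and \ref{intro adjoint}}

Let $f:C\to Y$ be a morphism from a curve of genus $g$ to the smooth locus of a
projective $n$-fold, let $L$ be a nef Cartier divisor on $Y$, and set $d:=\deg f^*L$.
We deform $f$ while fixing
\begin{enumerate}
\item the images of $d+1$ points $c_0,\dots,c_d\in C$,
\item the isomorphism class of the line bundle $f^*L$, and
\item the identifications of its fibres at the $c_i$ with those of $L$ at the $f(c_i)$,
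up to a common scalar.
\end{enumerate}
These are $n(d+1)+g+d$ conditions.
Under such a deformation, a point of $f(C)$ can only move along curves of $L$-degree zero
(Lemma \ref{l rigidity}).
If $(K_Y+(n+1)L)\cdot C<0$, then many such deformations exist after composing $f$ with
a power of Frobenius.
If $L$ is big and $C$ passes through a general point, then there are none.
This gives Theorem \ref{intro adjoint}.
As in \cite{KT26}, Theorem \ref{intro big} follows by applying it to the
inseparable cover $Y\to X$ attached to a nonzero cohomology class.

\subsection{Overview of the proof of Theorem \ref{intro antinef}}

We make the same count for a complete intersection curve on the cover $Y$.
It yields a morphism $f:B\to X$ from a curve which moves, along the fibres of the
nef reduction of $L$, in a family of dimension greater than $\deg f^*(-K_X)+1$.
These fibres have dimension at most one, so the members of the family are sections of
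a single fibred surface.
Since $-K_X$ is nef, such a section has self-intersection at most $\deg f^*(-K_X)$,
and hence the family is too large.

The proof in \cite{KT26} shows that $L$ is semi-ample and descends it to a surface.
Besides the MMP, it uses Keel's contractions to algebraic spaces, the relative base point
free and vanishing theorems, Ejiri's positivity theorem, and Mukai's theorem.
We need none of these.

\begin{rem}\label{r credit}
Our argument is related to earlier work as follows.
\begin{enumerate}
\item
The idea of proving vanishing by deforming curves on an inseparable cover is due to
Ekedahl and Koll\'ar \cite{Eke88}, \cite[Section II.6]{Kol96}; see also \cite{PW22}.
The constant $2n$ in the bend-and-break theorem of Miyaoka and Mori \cite{MM86}
leads to the condition $p>7$ for threefolds.
\item
Jovinelly, Lehmann, and Riedl \cite[Theorem 1.1]{JLR25} improved $2n$ to $n+1$
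by degenerating stable maps.
Together with Theorem \ref{t BDPP}, their theorem also implies
Proposition \ref{p smooth adjoint}, so the constant $n+1$ should be credited to them.
We do not use their theorem.
Lemma \ref{l rigidity} takes its place, and requires neither stable maps nor the
construction of rational curves.
\item
The surface in the proof of Lemma \ref{l rigidity} is the one used in \cite{MM86}.
What we add is the data (2) and (3), which amount to a point of Rosenlicht's generalised
Jacobian.
For very ample $L$, one may think of them as lifting $f$ to a twisted affine cone over $Y$,
as in the theory of quasimaps.
Guo and Xie \cite{GX26} use this cone in a different way to find rational curves in
characteristic zero.
\end{enumerate}
\end{rem}

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item
The letter $k$ stands for an algebraically closed field of characteristic $p>0$, and
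$\kappa$ for an arbitrary field of characteristic $p$.
Varieties, curves included, are integral.
They are defined over $k$ unless $\kappa$ is mentioned.
Points are closed points.
\item
For a nef divisor $L$ on a projective $n$-fold $X$, the number $\nu(X,L)$ is the
largest $r$ such that $L^r\cdot H^{n-r}>0$ for an ample divisor $H$.
\item
A Weil $\Q$-divisor is {\em $\Q$-effective} if it is $\Q$-linearly equivalent to an
effective one.
Weil divisors on normal varieties are pulled back along finite surjective morphisms and
base field extensions by restricting to the regular locus.
\item
For a smooth projective curve $C$, we write $C_e\to C$ for the $e$-th $k$-linear
Frobenius morphism.
It has degree $p^e$, and $C_e$ has the same genus as $C$.
For a morphism $f:C\to Y$, the composite $C_e\to C\to Y$ is denoted by $f_e$.
\end{enumerate}

\subsection{Results from the literature}

Projective resolutions of singularities exist for surfaces over any field \cite{Lip78}
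and for threefolds over $k$ when $p>5$ (Abhyankar; see \cite{Cut09}).
Apart from this and textbook results, we use four general theorems.
The first two are needed only for Theorems \ref{intro big} and \ref{intro adjoint},
and the last two only for Theorem \ref{intro antinef}.

\begin{thm}[{\cite[Theorem 0.2]{BDPP13}, \cite[Theorem 2.22]{FL17}}]\label{t BDPP}
A divisor on a smooth projective variety is pseudo-effective if it has non-negative degree
on every curve not contained in some fixed proper closed subset.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{Tan18}, \cite[Theorem 1.1]{PW22}}]\label{t base change}
Let $X$ be a projective normal variety over $\kappa$ with $H^0(X,\MO_X)=\kappa$.
Let $Z$ be the normalisation of $(X\otimes_\kappa\overline{\kappa})_{\mathrm{red}}$, and
let $\varphi:Z\to X$ be the induced morphism.
Then $K_Z+\Delta\sim\varphi^*K_X$ for some effective Weil divisor $\Delta$.
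\end{thm}

\begin{thm}[Nef reduction]\label{t nef reduction}
Let $L$ be a nef Cartier divisor on a projective normal variety $X$, and assume that $k$ is
uncountable.
Then there are a dense open subset $U\subset X$, a proper morphism $\pi:U\to V$ with
$\pi_*\MO_U=\MO_V$, and a countable union $\Sigma\supset X\setminus U$ of proper closed
subsets of $X$ such that
\begin{enumerate}
\item every curve $R\not\subset\Sigma$ with $L\cdot R=0$ lies in a fibre of $\pi$, and
\item $\dim V\geq\nu(X,L)$.
\end{enumerate}
\end{thm}

\begin{proof}
This is due to \cite{BCE02}.
For positive characteristic, see \cite[Theorem 2.9]{CTX15} and the paragraph following it.
The equality $\pi_*\MO_U=\MO_V$ is achieved by Stein factorisation.
\end{proof}

\begin{thm}\label{t generic smooth}
Let $\pi:U\to V$ be a proper morphism of normal varieties with $\pi_*\MO_U=\MO_V$, whose
generic fibre is a curve with canonical divisor of degree $\leq 0$.
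If $p>3$, then $\pi$ is smooth over a dense open subset of $V$.
\end{thm}

\begin{proof}
In degree zero, this is \cite[Corollary 1.8]{PW22}.
In negative degree, the generic fibre is a regular conic, which is smooth as $p\neq 2$.
\end{proof}

\subsection{Inseparable covers}

The two lemmas below are well known, and we prove them only to be self-contained.
The first goes back to Szpiro and Fujita.
We cut down to a surface as in \cite[Lemma 4.1]{KT26}, and then use Ramanujam's
connectedness argument \cite{Ram72}.

\begin{lem}\label{l asymptotic}
Let $L$ be a nef Cartier divisor with $\nu(X,L)\geq2$ on a projective normal variety $X$
over $\kappa$.
Then $H^1(X,-mL)=0$ for all $m\gg0$.
\end{lem}

\begin{proof}
We may assume that $\kappa$ is infinite, as a finite field can be replaced by its algebraic
closure and $X$ by a connected component of the base change.
If $\dim X=2$, we may also assume that $X$ is regular, since pulling back to a resolution
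is injective on $H^1$.

As $X$ has depth $\geq2$ at every point, the cohomology sheaves of its dualising complex
lie in degrees $\leq-2$.
Applying Fujita's vanishing theorem \cite{Fuj83} to these sheaves and using Serre duality,
we find a very ample divisor $H$ such that
\[
H^1(X,-H-mL)=0\qquad\text{for all }m\geq0.
\]
Take $H$ general in its linear system.
If $\dim X\geq3$, then $H$ is a normal variety \cite{Sei50} with $\nu(H,L|_H)\geq2$, and
$H^1(X,-mL)$ injects into $H^1(H,-mL|_H)$.
By induction, only the case $\dim X=2$ remains.

In this case $L$ is big, so for $m\gg0$ there is $D\in|mL|$ with $D\geq H$.
Let $D'\neq D$ be a divisor with $H\leq D'\leq D$, and set
$\lambda:=(D\cdot D')/D^2\in[0,1]$.
Then $D\cdot(D'-\lambda D)=0$ and
\[
D'\cdot(D-D')=\lambda(1-\lambda)D^2-(D'-\lambda D)^2 .
\]
This is positive by the Hodge index theorem, because $D'\not\equiv0$ and $D'\not\equiv D$.
Hence $D'\cdot\Gamma>0$ for some component $\Gamma$ of $D-D'$.
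Thus $H^0(\Gamma,\MO_\Gamma(-D'))=0$, and $H^1(X,-D'-\Gamma)$ injects into $H^1(X,-D')$.
Starting from $D'=H$ and adding one component at a time, we obtain
$H^1(X,-D)\hookrightarrow H^1(X,-H)=0$.
\end{proof}

\begin{lem}[{cf.\ \cite{Eke88}, \cite[Section II.6]{Kol96}}]\label{l cover}
In the situation of Lemma \ref{l asymptotic}, suppose that $H^1(X,-L)\neq0$.
Then there are a finite purely inseparable surjective morphism $\psi:Y\to X$ from a normal
variety, an effective Weil divisor $D$ on $Y$, and an integer $a\geq p-1$ such that
\[
K_Y+D+a\psi^*L\sim\psi^*K_X.
\]
\end{lem}

\begin{proof}
By Lemma \ref{l asymptotic}, there is $r\geq0$ such that $\MM:=\MO_X(-p^rL)$ satisfies
$H^1(X,\MM)\neq0$ and $H^1(X,\MM^p)=0$.
Represent a nonzero class by a \v Cech cocycle $(\eta_{ij})$, and write
$\eta_{ij}^p=u_i-u_j$ with local sections $u_i$ of $\MM^p$.
Let $P\to X$ be the corresponding $\MM$-torsor.
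It has $\MM$-valued fibre coordinates $z_i$ with $z_i-z_j=\eta_{ij}$.
The $z_i^p-u_i$ glue to a section of the pullback of $\MM^p$, whose zero scheme
$X'\subset P$ is finite, flat, and purely inseparable over $X$.

If $X'$ were not integral, then we would have $u_i=v_i^p$ for rational sections $v_i$ of
$\MM$.
These would be regular by normality, and $\eta_{ij}=v_i-v_j$ would be a coboundary.
So $X'$ is a variety.
Since $\omega_{P/X}$ is the pullback of $\MM^{-1}$, adjunction shows that $\omega_{X'}$ is
the pullback of $\omega_X\otimes\MM^{p-1}$ over the regular locus of $X$.
Now let $Y$ be the normalisation of $X'$, let $D$ be the conductor divisor, and set
$a:=(p-1)p^r$.
\end{proof}

\section{Pseudo-effectivity of \texorpdfstring{$K_X+4L$}{K+4L}}

The following rigidity lemma is the source of all three theorems.

\begin{lem}\label{l rigidity}
Let $\ML$ be a nef invertible sheaf on a projective variety $Y$, and let $f:C\to Y$ be a
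morphism from a smooth projective curve.
Set $d:=\deg f^*\ML$, and fix distinct points $c_0,\dots,c_d\in C$.
Let $T^\circ$ be a smooth curve, and let $\Phi:C\times T^\circ\to Y$ be a morphism such that
\begin{enumerate}
\item $\Phi(\{c_i\}\times T^\circ)=\{f(c_i)\}$ for every $i$, and
\item there is an isomorphism $\alpha:\pr_1^*f^*\ML\to\Phi^*\ML$ which is the identity on
$\{c_i\}\times T^\circ$ for every $i$.
\end{enumerate}
Then, for every $c\in C$, the closure of $\Phi(\{c\}\times T^\circ)$ is a point or a curve
of $\ML$-degree zero.
\end{lem}

\noindent
Condition (2) makes sense because, by (1), both sheaves restrict to
$\ML|_{f(c_i)}\otimes_k\MO_{T^\circ}$ on $\{c_i\}\times T^\circ$.

\begin{proof}
Let $T$ be the smooth compactification of $T^\circ$.
Take a sequence of blowups $\sigma:S\to C\times T$, centred over $T\setminus T^\circ$,
such that $\Phi$ extends to a morphism $\Phi:S\to Y$.
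Let $u:S\to C$ and $v:S\to T$ be the projections.
We write $C_t\simeq C$ and $T_c\simeq T$ for the proper transforms of $C\times\{t\}$ and
$\{c\}\times T$.

View $\alpha$ as a rational section of $\Phi^*\ML\otimes u^*f^*\ML^{-1}$ on $S$.
Its divisor is supported in fibres of $v$, so that
\[
\operatorname{div}(\alpha)=v^*A-G
\]
for a divisor $A$ on $T$ and a $\sigma$-exceptional divisor $G$.
Since $\ML$ is nef, $-G$ is $\sigma$-nef.
By the negativity lemma \cite[Lemma 3.39]{KM98}, $G$ is effective, and $\Supp G$ contains
every fibre of $\sigma$ that it meets.

We claim that $A=0$.
On the complete curve $T_{c_i}$, both $\Phi$ and $f\circ u$ are constant with value
$f(c_i)$, and $\alpha$ restricts to the constant section $1$.
This gives equalities of divisors
\[
G|_{T_{c_i}}=A\qquad(0\leq i\leq d).
\]
Suppose that $t\in\Supp A$.
Then $\Supp G$ meets, and hence contains, each of the $d+1$ fibres $\sigma^{-1}(c_i,t)$.
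The curve $C_t$ meets all of them and is not a component of $G$.
Therefore $G\cdot C_t\geq d+1$, and
\[
\Phi^*\ML\cdot C_t=d-G\cdot C_t<0,
\]
although $\ML$ is nef.
This proves the claim.

For every $c\in C$, we now have $0\leq\Phi^*\ML\cdot T_c=-G\cdot T_c\leq0$.
\end{proof}

Next we count the deformations of $f$ to which Lemma \ref{l rigidity} applies.

\begin{prop}\label{p count}
Let $L$ be a nef Cartier divisor on a projective normal variety $Y$ of dimension $n$.
Let $f$ be a morphism from a smooth projective curve $C$ of genus $g$ to the smooth locus
of $Y$, and set
\[
\delta:=-\deg f^*(K_Y+(n+1)L).
\]
Then, for every $e\geq0$, there is a subvariety $W_e\subset\Mor(C_e,Y)$ containing $f_e$
such that
\begin{enumerate}
\item $\dim W_e\geq p^e\delta-(n+1)g$, and
\item if $h\in W_e$ and $c\in C_e$ satisfy $h(c)\neq f_e(c)$, then $h(c)$ and $f_e(c)$ lie
on a curve $R\subset Y$ with $L\cdot R=0$.
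\end{enumerate}
\end{prop}

\begin{proof}
Replacing $f$ by $f_e$, we may assume that $e=0$.
Set $\ML:=\MO_Y(L)$ and $d:=\deg f^*\ML$, and fix distinct points $c_0,\dots,c_d\in C$.
By Mori's estimate \cite[Theorem II.1.2]{Kol96}, $f$ lies on an irreducible component $M$
of $\Mor(C,Y)$ with
\[
\dim M\geq-\deg f^*K_Y+n(1-g).
\]
Consider the morphism
\[
M\to Y^{d+1}\times\Pic^d(C),\qquad h\mapsto(h(c_0),\dots,h(c_d),h^*\ML).
\]
Let $M'\ni f$ be an irreducible component of a fibre, with its reduced structure.
Then $\dim M'\geq\dim M-n(d+1)-g$.

Let $\Phi:C\times M'\to Y$ be the evaluation morphism.
By the seesaw theorem, $\Phi^*\ML\otimes\pr_1^*f^*\ML^{-1}$ is the pullback of an
invertible sheaf on $M'$, and its restriction to $\{c_0\}\times M'$ is canonically trivial.
So there is an isomorphism $\alpha:\pr_1^*f^*\ML\to\Phi^*\ML$ which is the identity on
$\{c_0\}\times M'$.
On $\{c_i\}\times M'$, it is multiplication by a regular function $\lambda_i$ on $M'$.
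On $C\times\{f\}$, it is an automorphism of $f^*\ML$, that is, a scalar, and this scalar is
$1$ by the normalisation at $c_0$.
Hence $\lambda_i(f)=1$ for all $i$.

Let $W_0\ni f$ be an irreducible component of
$\{\lambda_1=\dots=\lambda_d=1\}\subset M'$.
Then
\[
\dim W_0\geq-\deg f^*K_Y+n(1-g)-n(d+1)-g-d=\delta-(n+1)g,
\]
which is (1).
For (2), apply Lemma \ref{l rigidity} to the normalisation $T^\circ$ of a curve in $W_0$
passing through $f$ and $h$.
\end{proof}

\begin{prop}\label{p smooth adjoint}
If $L$ is a nef and big Cartier divisor on a smooth projective variety $Y$ of dimension
$n$, then $K_Y+(n+1)L$ is pseudo-effective.
\end{prop}

\begin{proof}
Write $L\sim_\Q H+E$ with $H$ ample and $E$ effective.
Every curve of $L$-degree zero lies in $\Supp E$.
Apply Proposition \ref{p count} to the normalisation $f:C\to Y$ of a curve not contained in
$\Supp E$.
By (2), each $h\in W_e$ agrees with $f_e$ outside the finite set $f_e^{-1}(\Supp E)$.
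Thus $W_e$ is a point, and (1) gives $p^e\delta\leq(n+1)g$ for all $e$.
Hence $\delta\leq0$, and Theorem \ref{t BDPP} applies.
\end{proof}

The passage to an arbitrary base field is the same as in \cite[Section 3]{KT26}.

\begin{thm}\label{t adjoint}
Let $L$ be a nef and big Cartier divisor on a projective normal threefold $X$ over
$\kappa$, where $p>5$.
Then $K_X+tL$ is $\Q$-effective for every rational number $t>4$.
\end{thm}

\begin{proof}
We may assume that $\kappa=H^0(X,\MO_X)$.
Take $\varphi:Z\to X$ and $\Delta$ as in Theorem \ref{t base change}.
Let $Z'\to Z$ be a projective resolution, and let $L'$ be the pullback of $L$ to $Z'$.
By Proposition \ref{p smooth adjoint}, $K_{Z'}+tL'$ is big, and hence $\Q$-effective.
Pushing it forward to $Z$ and adding $\Delta$, we see that $\varphi^*(K_X+tL)$ is
$\Q$-effective.

The variety $Z$ is obtained by a base field extension from a normal variety which is finite
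and surjective over $X$.
Now $\Q$-effectivity descends along field extensions by flat base change, and along finite
surjective morphisms by push-forward.
So $K_X+tL$ is $\Q$-effective.
\end{proof}

\section{Mumford vanishing}

\subsection{Case where \texorpdfstring{$L$}{L} is big}

\begin{thm}\label{t big}
Let $L$ be a nef and big Cartier divisor on a projective normal threefold $X$ over
$\kappa$, where $p>5$.
If $K_X$ is $\Q$-Cartier and not big, then $H^1(X,-L)=0$.
\end{thm}

\begin{proof}
Otherwise, Lemma \ref{l cover} provides $\psi:Y\to X$, $D\geq0$, and $a\geq p-1\geq6$ with
\[
\psi^*K_X\sim(K_Y+5\psi^*L)+D+(a-5)\psi^*L.
\]
The first summand is $\Q$-effective by Theorem \ref{t adjoint}, and the last one is big.
Therefore $\psi^*K_X$ is big.
As $\psi$ is finite and surjective, this contradicts the assumption on $K_X$.
\end{proof}

\subsection{Case where \texorpdfstring{$-K_X$}{-K} is nef}

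The nefness of $-K_X$ will be used through the following bound.

\begin{lem}\label{l sections}
Let $\rho:S\to B$ be a morphism from a smooth projective surface onto a smooth projective
curve, whose general fibre $F$ is smooth and connected.
Let $N$ be a nef $\Q$-divisor on $S$ with $N\cdot F=2-2g(F)$.
Then, for every $b\geq0$, the scheme $\Sec_b$ of sections $\Gamma$ of $\rho$ with
$N\cdot\Gamma=b$ has dimension at most $b+1$.
\end{lem}

\begin{proof}
The scheme $\Sec_b$ is open in the Hilbert scheme of $S$.
Its tangent space at $\Gamma$ is $H^0(\Gamma,\MO_\Gamma(\Gamma))$, which has dimension at
most $\max\{0,\Gamma^2+1\}$.
So it suffices to prove that $\Gamma^2\leq b$.
Note that $g(F)\leq1$, since $N$ is nef.

If $g(F)=0$, then $(N-2\Gamma)\cdot F=0$.
As $F^2=0$ and $F\not\equiv0$, the Hodge index theorem gives
\[
0\geq(N-2\Gamma)^2=N^2-4b+4\Gamma^2\geq4(\Gamma^2-b).
\]
If $g(F)=1$, then $\Gamma$ is a section of an elliptic surface, and so $\Gamma^2\leq0$.
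Indeed, passing to the relatively minimal model does not decrease $\Gamma^2$, and there the
discriminant of the Weierstrass equation is a nonzero section of $\MO_\Gamma(-12\Gamma)$.
\end{proof}

Theorem \ref{intro antinef} is the case $n=3$ of the next theorem, whose proof is the same
in every dimension.

\begin{thm}\label{t antinef}
Let $L$ be a nef Cartier divisor on a projective normal variety $X$ of dimension $n$,
where $p>n+2$.
If $-K_X$ is $\Q$-Cartier and nef and $\nu(X,L)\geq\max\{2,n-1\}$, then $H^1(X,-L)=0$.
\end{thm}

\begin{proof}
After extending $k$, we may assume that it is uncountable.
Set $N:=-K_X$, and take $\pi:U\to V$ and $\Sigma$ as in Theorem \ref{t nef reduction}.
Then $\dim V\geq n-1$.
We are free to shrink $V$, provided that we shrink $U$ and enlarge $\Sigma$ accordingly.
Since $N$ is nef and $p>3$, Theorem \ref{t generic smooth} allows us to assume that $V$ is
smooth, and that $\pi$ is either an isomorphism or smooth of relative dimension one.

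Suppose that $H^1(X,-L)\neq0$.
We shall prove two statements which contradict each other.

\begin{step}\label{s lower}
There are a smooth projective curve $B$, a morphism $f:B\to X$, and a variety $W$ with an
injective morphism $W\to\Mor(B,X)$, $w\mapsto h_w$, such that
\begin{enumerate}
\item[(a)] $\deg h_w^*N=\deg f^*N$ for every $w\in W$,
\item[(b)] the rational maps $\pi\circ h_w$ and $\pi\circ f$ are defined and equal for
every $w\in W$, and
\item[(c)] $\dim W>\deg f^*N+1$.
\end{enumerate}
\end{step}

\begin{proof}[Proof of Step \ref{s lower}]
Take $\psi:Y\to X$, $D$, and $a$ as in Lemma \ref{l cover}, so that $a\geq p-1>n+1$.
Let $\iota:C\hookrightarrow Y$ be the intersection of $n-1$ very general hyperplane
sections.
It is a smooth curve in the smooth locus of $Y$, and it is not contained in
$\Supp D\cup\psi^{-1}(\Sigma)$.
Moreover $\psi^*L\cdot C>0$, because $\nu(Y,\psi^*L)\geq1$.
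Hence
\[
\delta:=-(K_Y+(n+1)\psi^*L)\cdot C
=(\psi^*N+D+(a-n-1)\psi^*L)\cdot C>\psi^*N\cdot C.
\]
Apply Proposition \ref{p count} to $\iota$ and $\psi^*L$.
For large $e$, we get
\[
\dim W_e\geq p^e\delta-(n+1)g(C)>p^e\,\psi^*N\cdot C+1.
\]
Fix such an $e$, and set $B:=C_e$, $f:=\psi\circ\iota_e$, $W:=W_e$, and
$h_w:=\psi\circ w$.
The map $w\mapsto h_w$ is injective because $\psi$ is.
The last inequality is (c), and (a) holds because $W$ is connected and contains $\iota_e$.

For (b), take $c\in B$ with $f(c)\notin\Sigma$; this excludes only countably many points.
By Proposition \ref{p count}(2), the points $h_w(c)$ and $f(c)$ coincide or lie on a curve
of $L$-degree zero.
By Theorem \ref{t nef reduction}(1), they lie in the same fibre of $\pi$.
Since such points $c$ are dense in $B$, we obtain (b).
\end{proof}

\begin{step}\label{s upper}
Conditions {\rm (a)} and {\rm (b)} imply that $\dim W\leq\deg f^*N+1$.
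\end{step}

\begin{proof}[Proof of Step \ref{s upper}]
Set $b:=\deg f^*N\geq0$.
If $\pi$ is an isomorphism, then $W$ is a point by (b).
Otherwise, set $B^\circ:=f^{-1}(U)$.
The fibre product $U\times_VB^\circ$ is a smooth surface, projective over $B^\circ$ with
smooth connected fibres.
Choose a smooth projective compactification $S$ of it to which the two projections extend,
say as $\gamma:S\to X$ and $\rho:S\to B$.
A general fibre $F$ of $\rho$ is mapped isomorphically onto a fibre of the smooth morphism
$\pi$.
Hence $\gamma^*N\cdot F=2-2g(F)$, and Lemma \ref{l sections} applies to $\gamma^*N$.

By (b), each $(h_w,\mathrm{id}_B)$ is a rational section of $\rho$.
It extends to a section $s_w:B\to S$ with $\gamma\circ s_w=h_w$, and $s_w\in\Sec_b$ by (a).
Thus the image of the morphism
\[
\Sec_b\to\Mor(B,X),\qquad s\mapsto\gamma\circ s
\]
contains every $h_w$.
Since $w\mapsto h_w$ is injective, $k$ is uncountable, and $\Sec_b$ is a countable union of
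varieties, we conclude that $\dim W\leq\dim\Sec_b\leq b+1$.
\end{proof}

Step \ref{s upper} is incompatible with (c).
Therefore $H^1(X,-L)=0$.
\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[BCE+02]{BCE02}
T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams, T.~Szemberg, and
L.~Wotzlaw, \emph{A reduction map for nef line bundles},
Complex geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem[BDPP13]{BDPP13}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell,
\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CTX15]{CTX15}
P.~Cascini, H.~Tanaka, and C.~Xu,
\emph{On base point freeness in positive characteristic},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 1239--1272.

\bibitem[Cut09]{Cut09}
S.~D.~Cutkosky,
\emph{Resolution of singularities for 3-folds in positive characteristic},
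Amer. J. Math. \textbf{131} (2009), 59--127.

\bibitem[Eke88]{Eke88}
T.~Ekedahl,
\emph{Canonical models of surfaces of general type in positive characteristic},
Publ. Math. IH\'ES \textbf{67} (1988), 97--144.

\bibitem[FL17]{FL17}
M.~Fulger and B.~Lehmann,
\emph{Zariski decompositions of numerical cycle classes},
J. Algebraic Geom. \textbf{26} (2017), 43--106.

\bibitem[Fuj83]{Fuj83}
T.~Fujita, \emph{Vanishing theorems for semipositive line bundles},
Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983,
519--528.

\bibitem[GX26]{GX26}
B.~Guo and S.-Y.~Xie,
\emph{Constructing rational curves via jets on projective varieties with non-nef canonical
bundle}, with an appendix by B.~Dong, G.~Gao, Z.~Sun, and B.~Wu, arXiv:2609.28465.

\bibitem[JLR25]{JLR25}
E.~Jovinelly, B.~Lehmann, and E.~Riedl,
\emph{Optimal bounds in Bend-and-Break}, arXiv:2509.08065.

\bibitem[KM98]{KM98}
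J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem[KT26]{KT26}
T.~Kawakami and H.~Tanaka,
\emph{Mumford vanishing for threefolds in positive characteristic}, arXiv:2604.13823.

\bibitem[Lip78]{Lip78}
J.~Lipman, \emph{Desingularization of two-dimensional schemes},
Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem[MM86]{MM86}
Y.~Miyaoka and S.~Mori, \emph{A numerical criterion for uniruledness},
Ann. of Math. (2) \textbf{124} (1986), 65--69.

\bibitem[Muk13]{Muk13}
S.~Mukai,
\emph{Counterexamples to Kodaira's vanishing and Yau's inequality in positive
characteristics}, Kyoto J. Math. \textbf{53} (2013), 515--532.

\bibitem[Mum67]{Mum67}
D.~Mumford, \emph{Pathologies III}, Amer. J. Math. \textbf{89} (1967), 94--104.

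\bibitem[PW22]{PW22}
Z.~Patakfalvi and J.~Waldron, \emph{Singularities of general fibers and the LMMP},
Amer. J. Math. \textbf{144} (2022), 505--540. Numbering as in arXiv:1708.04268.

\bibitem[Ram72]{Ram72}
C.~P.~Ramanujam, \emph{Remarks on the Kodaira vanishing theorem},
J. Indian Math. Soc. \textbf{36} (1972), 41--51.

\bibitem[Sei50]{Sei50}
A.~Seidenberg, \emph{The hyperplane sections of normal varieties},
Trans. Amer. Math. Soc. \textbf{69} (1950), 357--386.

\bibitem[Tan18]{Tan18}
H.~Tanaka, \emph{Behavior of canonical divisors under purely inseparable base changes},
J. Reine Angew. Math. \textbf{744} (2018), 237--264.

\end{thebibliography}

\end{document}
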